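\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem \ref{thma}}
\newtheorem*{thmb}{Theorem \ref{thmb}}
\newtheorem*{corb}{Corollary \ref{corb}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\numberwithin{equation}{thm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\depth}{depth}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\H{\mathrm H}
\def\RG{\mathbf R\Gamma_{\m}}
\def\Lt{\otimes^{\mathbf L}}

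\begin{document}

\title{Self-extensions of direct summands of syzygy modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative Noetherian local ring of depth $t$ and dimension $d$ with residue field $k$.
By a theorem of Takahashi, $R$ is regular if some syzygy of $k$ has a semidualizing summand $C$.
We prove that, among the conditions $\Ext_R^i(C,C)=0$, only the one with $i=t-1$ is needed, and that none is needed if $t\leq1$.
For $t\geq2$ we then remove the condition on the endomorphism ring.
The ring is regular if a nonzero summand $X$ of a syzygy of $k$ satisfies $\Ext_R^i(X,X)=0$ for $t-1\leq i\leq d-1$, and $i=t-1$ alone suffices if $R$ is Cohen--Macaulay or $k$ has characteristic zero.
Examples show that $t-1$ cannot be lowered, that one vanishing does not suffice in general, and that the hypothesis $t\geq2$ is necessary.
\end{abstract}

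\maketitle

\section{Introduction}

In this paper $R$ is a commutative Noetherian local ring with maximal ideal $\m$ and residue field $k$, and we put
$$
t=\depth R,\qquad d=\dim R.
$$
Modules are finitely generated, apart from local cohomology modules and the terms of injective resolutions.
The $n$th syzygy in a minimal free resolution of a module $M$ is written $\Omega^nM$.

A module $C$ is called semidualizing if the natural map $R\to\End_R(C)$ is bijective and $\Ext_R^i(C,C)=0$ for all $i>0$.
The ring itself is an example, and so is a canonical module of a Cohen--Macaulay ring.
Dutta \cite[Corollary 1.3]{Dutta} and Takahashi \cite[Theorem 4.3]{T06} proved, respectively, the equivalence of (1) with (2) and with (3) in the following statement.

\begin{thm}[Dutta, Takahashi]\label{dt}
The following are equivalent:
\begin{enumerate}
\item $R$ is regular;
\item $R$ is a direct summand of $\Omega^nk$ for some $n\geq0$;
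\item a semidualizing module is a direct summand of $\Omega^nk$ for some $n\geq0$.
\end{enumerate}
\end{thm}

Ghosh, Gupta and Puthenpurakal \cite{GGP} extended this to semidualizing homomorphic images of finite direct sums of syzygies of $k$.
For Cohen--Macaulay rings of minimal multiplicity and their deformations, there are criteria that use only finitely many Ext modules \cite{Ghosh,GP}.
The companion question in \cite{T06}, on G-projective summands and the Gorenstein property, was recently answered by Ferraro \cite{Ferraro}.

We ask how much of the semidualizing property Theorem \ref{dt} really needs, over an arbitrary local ring and independently of $n$.
Our first result is that at most one Ext module matters.

\begin{thma}
The following are equivalent:
\begin{enumerate}
\item $R$ is regular;
\item for some $n\geq0$, the module $\Omega^nk$ has a direct summand $C$ such that $R\to\End_R(C)$ is bijective and, in case $t\geq2$, $\Ext_R^{t-1}(C,C)=0$;
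\item a finite direct sum of syzygies of $k$ maps onto a module $C$ such that $R\to\End_R(C)$ is bijective and $\Ext_R^i(C,C)=0$ for $1\leq i\leq t-1$.
\end{enumerate}
\end{thma}

The main result dispenses with the condition on the endomorphism ring.

\begin{thmb}
Suppose that $t\geq2$.
The following are equivalent:
\begin{enumerate}
\item $R$ is regular;
\item for some $n\geq0$, the module $\Omega^nk$ has a nonzero direct summand $X$ with $\Ext_R^i(X,X)=0$ for $t-1\leq i\leq d-1$.
\end{enumerate}
If $k$ has characteristic zero, then they are also equivalent to:
\begin{enumerate}
\item[(3)] for some $n\geq0$, the module $\Omega^nk$ has a nonzero direct summand $X$ with $\Ext_R^{t-1}(X,X)=0$.
\end{enumerate}
\end{thmb}

For Cohen--Macaulay rings the range in (2) is a single integer, whatever the characteristic.

\begin{corb}
A Cohen--Macaulay local ring $R$ of dimension $d\geq2$ is regular if and only if some syzygy of $k$ has a nonzero direct summand $X$ with $\Ext_R^{d-1}(X,X)=0$.
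\end{corb}

One would like condition (3) of Theorem \ref{thmb} to characterize regularity for all rings of depth at least two.
We show that it does not.
More precisely, we give three families of nonregular rings, each with a nonzero summand $X$ of $\Omega^dk$.
\begin{itemize}
\item For every $t\geq2$, there is a Cohen--Macaulay normal domain of depth $t$ with $\End_R(X)=R$ and $\Ext_R^i(X,X)=0$ for $1\leq i\leq t-2$.
So $t-1$ is the smallest possible index in all three statements above.
\item For every $d\geq3$, there is a normal domain of characteristic two, depth two and dimension $d$ with $\Ext_R^i(X,X)=0$ for $1\leq i\leq d-2$.
So the upper bound $d-1$ in Theorem \ref{thmb}(2) cannot be lowered in general, and the hypothesis on the characteristic in (3) cannot be omitted.
\item For $t\in\{0,1\}$ and every $d\geq1$, there is a ring of depth $t$ and dimension $d$ with $\Ext_R^i(X,X)=0$ for $1\leq i\leq d$.
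So Theorem \ref{thmb} does not extend to depth less than two.
\end{itemize}

The index $t-1$ is familiar from work on the Auslander--Reiten conjecture.
Araya \cite{Araya} proved that, over a Gorenstein local ring of dimension $d\geq2$, a maximal Cohen--Macaulay module $M$ which is locally free on the punctured spectrum and has $\Ext_R^{d-1}(M,M)=0$ is free.
With Dutta's theorem, this gives Corollary \ref{corb} for Gorenstein rings and $n\geq d$.
Araya's theorem was carried to other rings by Sadeghi and Takahashi \cite{ST} and by Kimura \cite{Kimura}, under additional hypotheses.
For instance, \cite[Corollary 2.5]{Kimura} says that, for $t\geq2$, a module $M$ locally free on the punctured spectrum is free if $\Ext_R^{t-1}(M^*,M^*)=0$ and $\Ext_R^i(M,R)=0$ for $1\leq i\leq t$, where $M^*=\Hom_R(M,R)$.
We assume no vanishing of $\Ext_R(-,R)$.
The use of the trace to split $R$ off an endomorphism ring is classical, and appears in this context in the work of Huneke and Leuschke \cite{HL}.
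A different argument is required when the rank is divisible by the characteristic.

The paper is arranged as follows.

Section 2 recalls the trace map and describes Ext modules of low degree in terms of local cohomology.

Section 3 studies the action of $\Ext_R(k,R)$ on the syzygies of $k$, and uses it to dispose of the syzygies $\Omega^nk$ with $n<t$.

Section 4 treats summands with endomorphism ring $R$ and proves Theorem \ref{thma}.

Section 5 treats arbitrary summands and proves Theorem \ref{thmb} and Corollary \ref{corb}.

Section 6 gives a method for producing summands of syzygies of $k$, constructs the three families, and states a question that we leave open.

\section{Basic results on traces and local cohomology}

This section fixes notation and proves two lemmas on modules that are locally free on the punctured spectrum.

We write $(-)^*=\Hom_R(-,R)$.
For a complex $N$, the module $\Ext_R^j(k,N)$ consists of the morphisms $k\to N[j]$ in the derived category of $R$.
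It is naturally isomorphic to $\Ext_R^j(k,\RG N)$, so there is a natural map $\Ext_R^j(k,N)\to\H_\m^j(N)$.
If $T$ is a complex with $\H^j(T)=0$ for $j<u$, then
\begin{equation}\label{bottom}
\Ext_R^j(k,T)=0\ \text{ for } j<u,\qquad \Ext_R^u(k,T)\cong\Soc\H^u(T).
\end{equation}
In particular $\Ext_R^t(k,R)\cong\Soc\H_\m^t(R)\neq0$.

A homomorphism and the maps it induces on $\Ext_R^j(k,-)$ and $\H_\m^j(-)$ are denoted by the same symbol.
We also use the following notation, where $X,N$ are modules, $x\in X$ and $f\in X^*$.
\begin{itemize}
\item For $s$ in $\Ext_R^j(k,R)$ or $\H_\m^j(R)$, we write $s\cdot x$ for the image of $s$ under the map $R\to X$ sending $1$ to $x$.
\item For $\alpha\in\H_\m^j(\Hom_R(X,N))$, we write $\alpha(x)\in\H_\m^j(N)$ for the image of $\alpha$ under evaluation at $x$.
\item The map $\theta:X\otimes_RX^*\to\End_R(X)$ sends $y\otimes f$ to $x\mapsto f(x)y$.
For $\eta\in\H_\m^j(X)$, we write $\eta\otimes f\in\H_\m^j(\End_R(X))$ for the image of $\eta$ under the map $y\mapsto\theta(y\otimes f)$.
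Thus
\begin{equation}\label{rankone}
(\eta\otimes f)(x)=f(x)\eta.
\end{equation}
\end{itemize}

\begin{lem}\label{trace}
Suppose that $t\geq2$, and let $X$ be a module which is locally free on the punctured spectrum.
Then the rank of $X_\p$ is the same for all primes $\p\neq\m$; call it $\rank X$.
There is a homomorphism $\tr:\End_R(X)\to R$ such that
$$
\tr\theta(y\otimes f)=f(y),\qquad \tr(1)=\rank X.
$$
\end{lem}

\begin{proof}
The punctured spectrum of a local ring of depth at least two is connected \cite{Hartshorne}, so the rank is constant.
The kernel and cokernel of $\theta$ have finite length, and $\Hom_R(L,R)=\Ext_R^1(L,R)=0$ for every $L$ of finite length.
Hence $\theta^*$ is bijective, and the evaluation map $X\otimes_RX^*\to R$ equals $\tr\circ\,\theta$ for a unique homomorphism $\tr$.
At each prime $\p\neq\m$ this is the usual trace.
Therefore $\tr(1)-\rank X$ lies in $\H_\m^0(R)=0$.
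\end{proof}

\begin{lem}\label{lc}
Let $X$ be a module which is locally free on the punctured spectrum.
Let $N$ be a module and $j$ an integer with $2\leq j\leq\depth N$.
Then
$$
\Ext_R^{j-1}(X,N)\cong\{\alpha\in\H_\m^j(\Hom_R(X,N))\mid \alpha(x)=0\text{ for all }x\in X\}.
$$
If $j<\depth N$, the right-hand side is all of $\H_\m^j(\Hom_R(X,N))$.
\end{lem}

\begin{proof}
Let $G$ be a minimal free resolution of $X$, and let $Z^i$ and $B^i$ be the cocycles and coboundaries of the complex $D=\Hom_R(G,N)$.
Each $Z^i\cong\Hom_R(\Omega^iX,N)$ has depth at least two, and $\H_\m^l(D^i)=0$ for $l<j$.
There are exact sequences
$$
0\to Z^i\to D^i\to B^{i+1}\to0,\qquad 0\to B^i\to Z^i\to\Ext_R^i(X,N)\to0,
$$
and $\Ext_R^i(X,N)$ has finite length for $i\geq1$.

The map $Z^0\to D^0$ is evaluation at a set of generators of $X$.
So the right-hand side in the lemma is the kernel of $\H_\m^j(Z^0)\to\H_\m^j(D^0)$, which is $\H_\m^{j-1}(B^1)$.
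For $i\geq1$ and $2\leq l\leq j-1$, the two sequences give
$$
\H_\m^l(B^i)\cong\H_\m^l(Z^i)\cong\H_\m^{l-1}(B^{i+1}).
$$
Thus $\H_\m^{j-1}(B^1)\cong\H_\m^1(B^{j-1})$.
The latter is isomorphic to $\Ext_R^{j-1}(X,N)$, since $Z^{j-1}$ has depth at least two.
The last assertion holds because $\H_\m^j(N)=0$ for $j<\depth N$.
\end{proof}

\section{The action of $\Ext_R(k,R)$ on syzygy modules}

In this section $F$ is a minimal free resolution of $k$.
The first lemma is essentially known; compare Martsinkovsky \cite{Mar}.
We deduce it from Dutta's theorem.

\begin{lem}\label{kill}
Suppose that $R$ is not regular, and let $X$ be a homomorphic image of a finite direct sum of syzygies of $k$.
Then $s\cdot x=0$ for all $j\geq0$, $s\in\Ext_R^j(k,R)$ and $x\in X$.
\end{lem}

\begin{proof}
Every map $R\to X$ lifts to the direct sum, so we may assume $X=\Omega^nk$.
The class $s$ is represented by a map $F_j\to R$ that factors through $\Omega^jk$.
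This module has no nonzero free summand by Theorem \ref{dt}, so the image of $F_j$ lies in $\m$.
Consequently the morphism $s\Lt k:k\Lt k\to k[j]$ is zero.

Let $\pi:k\to X[n]$ be the morphism represented by the projection $F\to F/F_{<n}$.
Then $k\Lt\pi$ is represented by $k\otimes F\to k\otimes(F/F_{<n})$.
This is a split epimorphism, because both differentials vanish.
Since
$$
(s\Lt X[n])\circ(k\Lt\pi)=\pm\,\pi[j]\circ(s\Lt k)=0,
$$
we obtain $s\Lt X=0$.
Finally, $s\cdot x$ is the composite of $k\Lt x:k\to k\Lt X$ with $s\Lt X$.
\end{proof}

The summands of the lower syzygies can now be dealt with.

\begin{prop}\label{below}
Suppose that $R$ is not regular, and let $X$ be a nonzero direct summand of $\Omega^nk$ with $n<t$.
Then $\Ext_R^i(X,X)\neq0$ for all $i\geq1$.
\end{prop}

\begin{proof}
The module $\Omega^nk$ is indecomposable for $n<t$ by \cite[Corollary 3.3]{T06}, so $X=\Omega^nk$.
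By Lemma \ref{kill}, the maps $\Ext_R^j(k,F_l)\to\Ext_R^j(k,\Omega^lk)$ are zero.
Hence the connecting maps $\Ext_R^j(k,\Omega^lk)\to\Ext_R^{j+1}(k,\Omega^{l+1}k)$ are injective.
Their composite embeds $\Ext_R^i(k,k)$ in $\Ext_R^{i+n}(k,X)\cong\Ext_R^i(X,X)$.
As $R$ is not regular, $\Ext_R^i(k,k)\neq0$.
\end{proof}

For the higher syzygies we need bounds on the depth.

\begin{lem}\label{depth}
Let $X$ be a nonzero direct summand of $\Omega^nk$ with $n\geq t\geq1$.
Then $X$ is locally free on the punctured spectrum, and $t\leq\depth X\leq n$.
\end{lem}

\begin{proof}
The complex $F_\p$ is split exact for $\p\neq\m$, which gives local freeness.
The depth lemma gives $\depth X\geq t$.
If $\Ext_R^n(k,X)=0$, then the projection $\Omega^nk\to X$ extends to a map $g:F_{n-1}\to X$.
Then $X=g(X)\subseteq g(\m F_{n-1})\subseteq\m X$, contrary to Nakayama's lemma.
Hence $\depth X\leq n$.
\end{proof}

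\section{Summands with endomorphism ring $R$}

Here we prove Theorem \ref{thma}.
The following term is taken from \cite{T07}.

\begin{defn}
Let $l$ be an integer.
A module $C$ is {\it $l$-semidualizing} if the natural map $R\to\End_R(C)$ is bijective and $\Ext_R^i(C,C)=0$ for $1\leq i\leq l$.
The second condition is empty when $l\leq0$.
\end{defn}

We begin with homomorphic images.
The next result could also be obtained by counting the Ext modules used in the inductive argument of \cite{GGP}; we give a direct proof.

\begin{prop}\label{image}
If a finite direct sum of syzygies of $k$ maps onto a $(t-1)$-semidualizing module $C$, then $R$ is regular.
\end{prop}

\begin{proof}
Put $W=\RHom_R(C,C)$, and let $\chi:R\to W$ be the homothety morphism.
The cone of $\chi$ has no cohomology in degrees less than $t$.
By \eqref{bottom}, the map $\Ext_R^j(k,R)\to\Ext_R^j(k,W)$ is therefore surjective for $j<t$ and injective for $j=t$.
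So $t$ is the least integer $j$ with $\Ext_R^j(k,W)\neq0$.

On the other hand, $\RHom_R(k,W)\cong\RHom_R(C,\RHom_R(k,C))$.
The lowest nonzero cohomology of this complex is $\Hom_R(C,\Ext_R^u(k,C))$, in degree $u=\depth C$.
Hence $u=t$, and $\chi$ induces an injective map
$$
\Ext_R^t(k,R)\to\Hom_R(C,\Ext_R^t(k,C)).
$$
It sends $s$ to $x\mapsto s\cdot x$, since $\chi$ followed by evaluation at $x$ is the map $R\to C$ sending $1$ to $x$.
Thus $s\cdot x\neq0$ for some $s$ and $x$, and $R$ is regular by Lemma \ref{kill}.
\end{proof}

When the module is locally free on the punctured spectrum, the trace isolates the degree $t-1$.

\begin{prop}\label{socle}
Suppose that $R$ is not regular and $t\geq2$.
Let $X$ be a homomorphic image of a finite direct sum of syzygies of $k$.
Assume that $X$ is locally free on the punctured spectrum, that $\depth X\geq t$, and that $\rank X$ is nonzero in $k$.
Then $\Ext_R^t(k,R)$ embeds in $\Ext_R^{t-1}(X,X)$.
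\end{prop}

\begin{proof}
By Lemma \ref{trace}, the natural map $\chi:R\to\End_R(X)$ is a split monomorphism.
So it embeds $\Ext_R^t(k,R)\cong\Soc\H_\m^t(R)$ in $\H_\m^t(\End_R(X))$.
For $s$ in this socle and $x\in X$, we have $\chi(s)(x)=s\cdot x=0$ by Lemma \ref{kill}.
Now apply Lemma \ref{lc} with $N=X$ and $j=t$.
\end{proof}

\begin{thm}\label{thma}
The following are equivalent:
\begin{enumerate}
\item $R$ is regular;
\item for some $n\geq0$, the module $\Omega^nk$ has a direct summand $C$ such that $R\to\End_R(C)$ is bijective and, in case $t\geq2$, $\Ext_R^{t-1}(C,C)=0$;
\item a finite direct sum of syzygies of $k$ maps onto a module $C$ such that $R\to\End_R(C)$ is bijective and $\Ext_R^i(C,C)=0$ for $1\leq i\leq t-1$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2), (3): Take $C=\Omega^dk\cong R$.

(3) $\Rightarrow$ (1): This is Proposition \ref{image}.

(2) $\Rightarrow$ (1): If $t\leq1$, then (2) is a special case of (3).
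Let $t\geq2$, and assume that $R$ is not regular.
Proposition \ref{below} shows that $n\geq t$.
By Lemma \ref{depth}, the module $C$ is locally free on the punctured spectrum and has depth at least $t$.
Its rank is one, as $\End_R(C)\cong R$.
Proposition \ref{socle} gives $\Ext_R^{t-1}(C,C)\neq0$, a contradiction.
\end{proof}

\section{Summands with arbitrary endomorphism rings}

The rank of an arbitrary summand may vanish in $k$, and then the trace does not detect the classes $\chi(s)$ used above.
We replace them by classes of the form $\eta\otimes f$.
To show that one of these is nonzero, we compute traces in $\Ext_R(k,R)$ rather than in the local cohomology of $R$.

For a module $X$, let
$$
\beta_X:X\to\RHom_R(X^*,R)
$$
be the morphism adjoint to the evaluation morphism $X\Lt X^*\to X\otimes_RX^*\to R$.
It is natural in $X$.

\begin{prop}\label{key}
Suppose that $t\geq2$.
Let $X$ be a nonzero module of depth $u\geq t$ which is locally free on the punctured spectrum and has no nonzero free summand.
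If $\Ext_R^u(k,\beta_X)\neq0$, then $\Ext_R^i(X,X)\neq0$ for some $i$ with $t-1\leq i\leq u-1$.
\end{prop}

\begin{proof}
Put $\Lambda=\End_R(X)$, and assume that all these Ext modules vanish.
Lemma \ref{lc} gives two facts:
\begin{enumerate}
\item[(a)] $\H_\m^j(\Lambda)=0$ for $t\leq j<u$;
\item[(b)] if $\alpha\in\H_\m^u(\Lambda)$ and $\alpha(x)=0$ for all $x\in X$, then $\alpha=0$.
\end{enumerate}

Choose $\varphi:k\to X[u]$ with $\beta_X(\varphi)\neq0$, and let $\psi$ be the composite
$$
k\Lt X^*\xrightarrow{\ \varphi\otimes1\ }(X\Lt X^*)[u]\longrightarrow(X\otimes_RX^*)[u]\xrightarrow{\ \theta\ }\Lambda[u].
$$
By Lemma \ref{trace}, the morphism $\tr\circ\,\psi:k\Lt X^*\to R[u]$ is adjoint to $\beta_X(\varphi)$, and hence is nonzero.

Let $G$ be a minimal free resolution of $X^*$.
Then $k\Lt X^*$ is represented by $k\otimes G$, which has zero differential.
So it is a direct sum of complexes $k[l]$ with $l\geq0$, one for each element of a basis of $G_l$.
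The morphism $\tr\circ\,\psi$ is nonzero on one of these summands $k[l]$.
The restriction of $\psi$ to that summand is a class
$$
\gamma\in\Ext_R^{u-l}(k,\Lambda)\quad\text{with}\quad\tr(\gamma)\neq0\text{ in }\Ext_R^{u-l}(k,R).
$$

Consider the truncation $T=\tau^{\geq t}\RG\Lambda$.
Since $\H_\m^j(R)=0$ for $j<t$, there is no nonzero morphism $\tau^{<t}\RG\Lambda\to\RG R$.
Therefore $\RG(\tr):\RG\Lambda\to\RG R$ factors through $T$, and $\gamma$ has nonzero image in $\Ext_R^{u-l}(k,T)$.
By (a) we have $\H^j(T)=0$ for $j<u$, while $\H^u(T)=\H_\m^u(\Lambda)$.
It follows from \eqref{bottom} that $l=0$, and that the image $\alpha$ of $\gamma$ in $\H_\m^u(\Lambda)$ is nonzero.

As $l=0$, the chosen basis element of $G_0$ maps to an element $f\in X^*$.
Then $\alpha=\eta\otimes f$, where $\eta\in\Soc\H_\m^u(X)$ is the image of $\varphi$.
We have $f(X)\subseteq\m$, because $X$ has no nonzero free summand.
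By \eqref{rankone}, $\alpha(x)=f(x)\eta=0$ for all $x\in X$.
This contradicts (b).
\end{proof}

The next lemma verifies the hypothesis on $\beta_X$ for syzygy modules.

\begin{lem}\label{bidual}
Let $M$ be a module, let $n\geq1$, and let $X$ be a direct summand of $\Omega^nM$.
Then $\Ext_R^u(k,\beta_X)$ is injective in each of the following cases:
\begin{enumerate}
\item $u<n$;
\item $M=k$, $u=n$ and $t\leq n\leq d$.
\end{enumerate}
\end{lem}

\begin{proof}
By naturality we may assume $X=\Omega^nM$.

We first note that every chain map from $X$ to a bounded complex $P$ of finitely generated free modules factors through $\beta_X$ in the derived category.
Indeed, let $R\to I$ be an injective resolution.
The chain map $N\to\Hom_R(\Hom_R(N,R),I)$ is natural in the complex $N$.
It represents $\beta_X$ for $N=X$, and it is a quasi-isomorphism for $N=P$.

Let $F$ be a minimal free resolution of $M$, and let $P$ be the complex $F_{n-1}\to\cdots\to F_0$, placed in cohomological degrees $0,\dots,n-1$.
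The inclusion $X\subseteq F_{n-1}$ is a chain map $\iota:X\to P$, and there is an exact triangle $M[-n]\to X\xrightarrow{\iota}P\to M[1-n]$.
By the preceding paragraph,
$$
\Ker\Ext_R^u(k,\beta_X)\subseteq\Ker\Ext_R^u(k,\iota)=\operatorname{Im}\bigl(\Ext_R^{u-n}(k,M)\to\Ext_R^u(k,X)\bigr).
$$
This proves the lemma in case (1).

In case (2), the image on the right is spanned over $k$ by the class $\varphi_0\in\Ext_R^n(k,X)$ of the surjection $F_n\to X$.
It remains to see that $\beta_X(\varphi_0)\neq0$.
The Bass numbers of a module are nonzero in all degrees between its depth and its injective dimension \cite{FFGR,Roberts}, and the injective dimension of $R$ is at least $d$.
Hence there is a nonzero class $s\in\Ext_R^n(k,R)$.
A cocycle $F_n\to R$ representing $s$ induces a map $f:X\to R$ with $f(\varphi_0)=s$.
Since $f$ factors through $\beta_X$, we get $\beta_X(\varphi_0)\neq0$.
\end{proof}

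We can now prove the main result.

\begin{thm}\label{thmb}
Suppose that $t\geq2$.
The following are equivalent:
\begin{enumerate}
\item $R$ is regular;
\item for some $n\geq0$, the module $\Omega^nk$ has a nonzero direct summand $X$ with $\Ext_R^i(X,X)=0$ for $t-1\leq i\leq d-1$.
\end{enumerate}
If $k$ has characteristic zero, then they are also equivalent to:
\begin{enumerate}
\item[(3)] for some $n\geq0$, the module $\Omega^nk$ has a nonzero direct summand $X$ with $\Ext_R^{t-1}(X,X)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
If $R$ is regular, then $X=\Omega^dk\cong R$ satisfies (2) and (3).

Assume that $R$ is not regular, and let $X$ be a nonzero direct summand of $\Omega^nk$.
If $n<t$, then $\Ext_R^{t-1}(X,X)\neq0$ by Proposition \ref{below}.
So let $n\geq t$, and put $u=\depth X$.
By Lemma \ref{depth}, the module $X$ is locally free on the punctured spectrum and $t\leq u\leq\min\{n,d\}$.
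By Theorem \ref{dt} it has no nonzero free summand.

Either $u<n$, or $u=n$ and $t\leq n\leq d$.
In both cases $\Ext_R^u(k,\beta_X)$ is injective by Lemma \ref{bidual}, and its source is nonzero.
Proposition \ref{key} yields $\Ext_R^i(X,X)\neq0$ for some $i$ with $t-1\leq i\leq u-1\leq d-1$.
Thus (2) fails.

The rank of $X$ is positive, since $X$ does not have finite length.
If $k$ has characteristic zero, Proposition \ref{socle} gives $\Ext_R^{t-1}(X,X)\neq0$.
Thus (3) fails as well.
\end{proof}

The proof shows a little more.
Over a nonregular ring with $t\geq2$, a nonzero summand $X$ of a syzygy of $k$ can have $\Ext_R^{t-1}(X,X)=0$ only if $\depth X>t$ and $\rank X$ vanishes in $k$.
Taking $t=d$ in the theorem gives the following.

\begin{cor}\label{corb}
A Cohen--Macaulay local ring $R$ of dimension $d\geq2$ is regular if and only if some syzygy of $k$ has a nonzero direct summand $X$ with $\Ext_R^{d-1}(X,X)=0$.
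\end{cor}

The same argument applies to high syzygies of modules other than $k$; compare \cite[Proposition 4.1]{T06}.

\begin{cor}
Suppose that $t\geq2$, and let $M$ be a module of locally finite projective dimension on the punctured spectrum.
If $X$ is a direct summand of $\Omega^nM$ with $n>d$, and $\Ext_R^i(X,X)=0$ for $t-1\leq i\leq d-1$, then $X=0$.
\end{cor}

\begin{proof}
Assume $X\neq0$.
Since $n>d$, the module $X$ is locally free on the punctured spectrum and $t\leq\depth X\leq d<n$.
Let $F$ be a minimal free resolution of $M$.
As $\depth\Omega^{n-1}M\geq t$, the inclusion $X\subseteq F_{n-1}$ is injective on $\Ext_R^t(k,-)$.
Every composite $R\to X\subseteq F_{n-1}$ has entries in $\m$, and so is zero on $\Ext_R^t(k,-)$.
Therefore $X$ has no nonzero free summand.
Lemma \ref{bidual}(1) and Proposition \ref{key} now give a contradiction.
\end{proof}

\section{Summands with many vanishing self-extensions}

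This last section constructs the examples announced in the introduction.
All of them come from one lemma, whose splitting argument is of the kind used by Takahashi in \cite{T10}.

\begin{lem}\label{make}
Suppose that $R$ is complete.
Let $X$ be a nonzero module and $z_1,\dots,z_u\in\m$ an $X$-regular sequence such that
\begin{enumerate}
\item $(z_1,\dots,z_u)X=\m X$;
\item for each $j$, multiplication by $z_j$ on $X$ factors through a free module.
\end{enumerate}
Then every indecomposable direct summand of $X$ is isomorphic to a direct summand of $\Omega^uk$.
\end{lem}

\begin{proof}
Put $X_j=X/(z_1,\dots,z_j)X$.
We show by induction on $j$ that $\Omega^jX_j$ is a direct sum of modules $\Omega^lX$, at least one of which has $l=0$.
This is clear for $j=0$.

Assume it for some $j<u$, and put $z=z_{j+1}$.
By (2), the element $z$ annihilates $\Ext_R^i(X,-)$ for all $i\geq1$.
Hence it annihilates $\Ext_R^1(\Omega^jX_j,-)$.
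Let $G$ be a minimal free resolution of $X_j$.
The mapping cone of multiplication by $z$ on $G$ is a minimal free resolution of $X_{j+1}$.
It gives
$$
\Omega^{j+1}X_{j+1}\cong(\Omega^{j+1}X_j\oplus G_j)/\{(zw,-w)\mid w\in\Omega^{j+1}X_j\}.
$$
This is the middle term of the pushout of $0\to\Omega^{j+1}X_j\to G_j\to\Omega^jX_j\to0$ along multiplication by $z$.
That pushout splits, so
$$
\Omega^{j+1}X_{j+1}\cong\Omega^jX_j\oplus\Omega(\Omega^jX_j),
$$
which completes the induction.

By (1), the module $X_u$ is a $k$-vector space.
Hence $X$ is a direct summand of a finite direct sum of copies of $\Omega^uk$, and the Krull--Schmidt theorem finishes the proof.
\end{proof}

The first family shows that the index $t-1$ cannot be lowered in Theorem \ref{thma}, Theorem \ref{thmb} or Corollary \ref{corb}, even if all lower Ext modules are assumed to vanish.

\begin{ex}\label{scroll}
{\it For each $t\geq2$ there is a nonregular Cohen--Macaulay normal local domain of dimension $t$ such that $\Omega^tk$ has a $(t-2)$-semidualizing summand.}

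Let $k$ be an infinite field.
For $t\geq3$, put $c=t-1$ and
$$
R=k[[x_1,\dots,x_c,y_1,\dots,y_c]]/(x_iy_j-x_jy_i\mid 1\leq i<j\leq c).
$$
For $t=2$, put $c=2$, $R=k[[x_1,x_2,y_2]]/(x_1y_2-x_2^2)$ and $y_1=x_2$.
In both cases $R$ is a Cohen--Macaulay normal domain of dimension $t$ and multiplicity $c\geq2$; see \cite{BV} for the determinantal rings.

Let $C=(x_1,\dots,x_c)R$.
The ring $R/C$ is regular of dimension $t-1$.
So $C$ is a maximal Cohen--Macaulay module of rank one, and it is minimally generated by $c$ elements.
Let $z_1,\dots,z_t$ generate a minimal reduction of $\m$.
This sequence is $C$-regular, and $C/(z_1,\dots,z_t)C$ has length $c$.
Hence $(z_1,\dots,z_t)C=\m C$.

Multiplication by $y_1/x_1$ defines a map $f:C\to R$ with $f(x_j)=y_j$.
Multiplication by $x_j$ on $C$ is the composite $C\subseteq R\xrightarrow{x_j}C$, and multiplication by $y_j$ is the composite $C\xrightarrow{f}R\xrightarrow{x_j}C$.
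Thus multiplication by any element of $\m$ on $C$ factors through a free module.
Since $C$ is indecomposable, Lemma \ref{make} shows that it is a direct summand of $\Omega^tk$.
In particular, it is locally free on the punctured spectrum.

Normality gives $\End_R(C)=R$.
By Lemma \ref{lc}, we have $\Ext_R^{j-1}(C,C)\cong\H_\m^j(R)=0$ for $2\leq j<t$.
So $C$ is $(t-2)$-semidualizing.
\end{ex}

The second family shows that condition (3) of Theorem \ref{thmb} does not characterize regularity in general, and that $d-1$ cannot be replaced by $d-2$ in condition (2).
The rings are quotients by a vector field, of the type studied in \cite{AA}.

\begin{ex}\label{two}
{\it For each $d\geq3$ there is a normal local domain of characteristic two, depth two and dimension $d$ such that $\Omega^dk$ has a nonzero summand $X$ with $\Ext_R^i(X,X)=0$ for $1\leq i\leq d-2$.}

Let $k$ be a field of characteristic two, and put
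$$
S=k[[x_1,\dots,x_d]],\qquad\delta=\sum_{j=1}^dx_j^2\frac{\partial}{\partial x_j},\qquad R=\Ker\delta.
$$
The ring $R$ contains $Q=k[[x_1^2,\dots,x_d^2]]$, and it is the intersection of $S$ with a subfield of the fraction field of $S$.
So it is a complete normal local domain of dimension $d$ with residue field $k$.

The squarefree monomials form a $Q$-basis of $S$.
In this basis, $\delta$ is the differential of the Koszul complex on the $Q$-regular sequence $x_1^2,\dots,x_d^2$.
The acyclicity of that complex gives $\delta(S)=\m$.
Since $\delta$ is a derivation, it is $R$-linear, and we have an exact sequence of $R$-modules
$$
0\to R\to S\xrightarrow{\ \delta\ }\m\to0.
$$
Here $\depth S=d\geq3$ and $\depth\m=1$, so $\depth R=2$.

The sequence $x_1^2,\dots,x_d^2$ is $S$-regular.
As $\m=\delta(S)\subseteq(x_1^2,\dots,x_d^2)S$, we have $\m S=(x_1^2,\dots,x_d^2)S$.
For $a\in S$, the Leibniz rule gives
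\begin{equation}\label{leibniz}
x_j^2a=\delta(x_ja)\cdot1+\delta(a)\cdot x_j.
\end{equation}
So multiplication by $x_j^2$ on $S$ factors through $R^2$.
By Lemma \ref{make}, any indecomposable $R$-summand $X$ of $S$ is a direct summand of $\Omega^dk$.

It remains to compute $\Ext_R^i(S,S)$.
Invert $x_j^2$ and put $y=x_j/x_j^2$, so that $\delta(y)=1$.
The elements $1,y$ generate $S[1/x_j^2]$ over $R[1/x_j^2]$ by \eqref{leibniz}, and applying $\delta$ shows that they are linearly independent.
Thus $S$ is locally free of rank two on the punctured spectrum.
Consider the $R$-linear map
$$
S\oplus S\to\End_R(S),\qquad(a,b)\mapsto a+b\delta.
$$
The endomorphism $a+b\delta$ sends $1$ to $a$ and $y$ to $ay+b$, so this map is bijective on the punctured spectrum.
Both modules have depth at least two, so it is an isomorphism.
Hence $\End_R(S)$ has depth $d$.
By Lemma \ref{lc}, we get $\Ext_R^i(S,S)=0$ for $1\leq i\leq d-2$, and the same holds for $X$.
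\end{ex}

The third family shows that the hypothesis $t\geq2$ in Theorem \ref{thmb} is necessary.
In depth at most one, the condition $\End_R(C)=R$ in Theorem \ref{thma} cannot be traded for any fixed number of vanishing Ext modules.

\begin{ex}\label{low}
{\it For $t\in\{0,1\}$ and each $d\geq1$ there is a nonregular local ring of depth $t$ and dimension $d$ such that $\Omega^dk$ has a nonzero summand $X$ with $\Ext_R^i(X,X)=0$ for $1\leq i\leq d$.}

Let $k$ be a field.
Put $R=k[[x_1,\dots,x_d,y]]/J$, where $J=(x_1y,\dots,x_dy)$ if $t=1$, and $J=(x_1y,\dots,x_dy,y^2)$ if $t=0$.
This ring is not regular, and it has depth $t$ and dimension $d$.
Let $X=R/yR\cong k[[x_1,\dots,x_d]]$.
The sequence $x_1,\dots,x_d$ is $X$-regular and generates $\m X$.
Since $x_jy=0$, there is a map $X\to R$ sending $1$ to $x_j$, and multiplication by $x_j$ on $X$ factors through it.
By Lemma \ref{make}, the cyclic module $X$ is a direct summand of $\Omega^dk$.

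The module $\Omega X=yR$ is annihilated by the $X$-regular sequence $x_1,\dots,x_d$, so $\Ext_R^j(yR,X)=0$ for $j<d$.
For $i\geq1$, the module $\Ext_R^i(X,X)$ is a quotient of $\Ext_R^{i-1}(yR,X)$.
It therefore vanishes for $1\leq i\leq d$.
\end{ex}

We have not been able to decide whether one more vanishing suffices in depth at most one, even for Artinian rings.

\begin{ques}
Suppose that $t\leq1$, and that some syzygy of $k$ has a nonzero direct summand $X$ with $\Ext_R^i(X,X)=0$ for $1\leq i\leq d+1$.
Must $R$ be regular?
\end{ques}

\end{document}
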